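# A short proof of the spectral gap and statistical stability theorems for maps with contracting fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galatolo and Lucena proved that a skew product with contracting fibres inherits a spectral gap from its base. They also proved that the physical measure of a Lorenz-like map moves by $O(\delta\log(1/\delta))$, in an anisotropic norm, under perturbations of size $\delta$. We give a short, self-contained proof of both theorems. We factor the transfer operator into a fibre part and a base part. The fibre part obeys one elementary inequality, and for stability the base part need only be estimated on indicator functions of intervals. The proof uses fewer hypotheses than the original and shows that the logarithm comes entirely from the base.

## 1. Statements

### Setting

Let $X$ be a compact Riemannian manifold, possibly with boundary, with normalised volume $m$. Let $(Y,d)$ be a compact metric space of diameter at most $1$. A *skew product* is a Borel map
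$$F(x,y)=(Tx,G_xy)$$
of $X\times Y$, where $T$ is a $C^1$ diffeomorphism onto its image on each of finitely many disjoint open sets whose union has full measure. The transfer operator of $T$ is
$$Pf(x)=\sum_{Tz=x}\frac{f(z)}{|\det DT(z)|},$$
with $z$ ranging over these open sets. Write $|\cdot|_p$ for the norm of $L^p(m)$. The operator $P$ is positive and preserves integrals, so $|Pf|_1\le|f|_1$.

For a finite signed measure $\nu$ on $Y$, put
$$\|\nu\|_W=\sup\Big\{\int u\,d\nu:\ |u|\le1,\ \operatorname{Lip}u\le1\Big\}.$$
Let $\mathcal L$ be the space of finite signed measures $\mu$ on $X\times Y$ such that $|\mu|$ has an absolutely continuous marginal on $X$. Each $\mu\in\mathcal L$ disintegrates as $\mu(dx,dy)=m(dx)\,\mu^x(dy)$. The signed measures $\mu^x$ are unique for almost every $x$, so they depend linearly on $\mu$. Define
$$\phi_\mu(x)=\mu^x(Y),\qquad w_\mu(x)=\|\mu^x\|_W,\qquad \|\mu\|_p=|w_\mu|_p\quad(p=1,\infty).$$
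Thus $\phi_\mu$ is the marginal density, and $|\phi_\mu|\le w_\mu$, with equality if $\mu\ge0$. The norm $\|\mu\|_1$ is always finite.

### The spectral gap

Let $(S,|\cdot|_s)$ be a Banach space contained in $L^1(m)$. Consider the following conditions on the base.

- **(S1)** We have $|\cdot|_1\le|\cdot|_s$, the operator $P$ is bounded on $S$, and the unit ball of $S$ is relatively compact in $L^1$.
- **(S2)** There are $k\ge1$, $\beta_0\in(0,1)$ and $C$ with $|P^kf|_s\le\beta_0|f|_s+C|f|_1$ for all $f\in S$.
- **(S3)** There is a probability density $h=Ph\in S$ such that $P^nf\to(\int f\,dm)\,h$ in $L^1$ for all $f\in S$.

They imply (Lemma 2) that, for some $D$ and $r\in(0,1)$,
$$|P^nf|_s\le Dr^n|f|_s\qquad\text{whenever } f\in S,\ \textstyle\int f\,dm=0. \tag{1}$$
Let $S^p=\{\mu\in\mathcal L:\phi_\mu\in S,\ \|\mu\|_p<\infty\}$, with norm $\|\mu\|_{S^p}=|\phi_\mu|_s+\|\mu\|_p$.

**Theorem A.** *Assume (S1)–(S3), and that every $G_x$ is $\alpha$-Lipschitz, where $0<\alpha<1$. Then $F$ has a unique invariant probability $\mu_F$ in $S^1$. Put $\Pi\mu=\mu(X\times Y)\,\mu_F$ and $N=F_*-\Pi$. Then $\Pi$ is a rank-one projection, $\Pi N=N\Pi=0$, and for every $\xi\in(\max(\alpha,r),1)$ there is $K$ such that*
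$$\|N^n\mu\|_{S^1}\le K\xi^n\|\mu\|_{S^1}\qquad(\mu\in S^1,\ n\ge1).$$
*If $S$ contains the constants and embeds continuously in $L^\infty$, the same holds on $S^\infty$.*

This contains Theorems 6.1 and 6.2 of Galatolo and Lucena [GL]. Their spectral gap theorems for Lorenz-like maps are the special case in which $S$ is Keller's space $BV_{1,1/p}$ [K2].

We have made two tacit conventions of [GL] explicit. First, their $S^\infty$ proof uses $1\in S$. Second, they state (S3) for densities, with convergence in $S$, and then use it for all $f\in S$. That passage is automatic when $S$ is spanned by densities, as in their applications. In any case (S3) is necessary for the conclusion, as one sees by taking marginals.

### Statistical stability

Now let $X=I=[0,1]$, and let the open sets in the definition of a skew product be intervals. Extend functions on $I$ by zero, and put
$$V(f)=\sup_{t\ne0}\frac1{|t|}\int_{\mathbb R}|f(x+t)-f(x)|\,dx .$$
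This is the essential variation of $f$ on $\mathbb R$. We use these textbook facts: $V$ is a complete norm on $BV=\{f\in L^1:V(f)<\infty\}$, its unit ball is compact in $L^1$, $|f|_\infty\le V(f)$, and bounded piecewise monotone functions belong to $BV$.

Let $F_\delta(x,y)=(T_\delta x,G_{\delta,x}y)$, for $0\le\delta\le\delta_0\le\frac12$, be skew products with base operators $P_\delta$. We omit the subscript from $F_0,T_0,G_0,P_0$. Assume the following.

- **(H1)** Every $G_x$ is $\alpha$-Lipschitz, where $0<\alpha<1$. There are $H\ge0$ and a finite set $Z\subset I$ such that $d(G_xy,G_{x'}y)\le H|x-x'|$ for all $y$ whenever $[x,x']\cap Z=\emptyset$.
- **(H2)** $P$ satisfies (S3) with $S=BV$. There are $B$ and $\beta\in(0,1)$ such that $V(P_\delta^nf)\le B\beta^nV(f)+B|f|_1$ for all $\delta$, all $n\ge1$ and all $f\in BV$.
- **(H3)** For each $\varepsilon>\delta$ there are a Borel set $A\subset I$ with $m(A)\ge1-\varepsilon$ and a diffeomorphism $\sigma$ of $I$ such that, on $A$,
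$$T=T_\delta\circ\sigma,\qquad|\sigma-\mathrm{id}|\le\varepsilon,\qquad|1/\sigma'-1|\le\varepsilon .$$
- **(H4)** We have $d(G_{\delta,x}y,G_xy)\le\delta$ for all $y$ and all $x$ outside a set of measure at most $\delta$.

**Theorem B.** *Assume (H1)–(H4). For each $\delta$, let $\mu_\delta\in\mathcal L$ be any $F_\delta$-invariant probability whose marginal density $h_\delta$ is in $BV$. There is a constant $C$ such that, for $0<\delta\le\delta_0$,*
$$\|\mu_\delta-\mu_0\|_1\le C\delta\log(1/\delta). \tag{2}$$
*Moreover,*
$$|h_\delta-h_0|_1\le\|\mu_\delta-\mu_0\|_1\le|h_\delta-h_0|_1+C\delta. \tag{3}$$

Theorem 8.3 of [GL] is (2) for a "uniform BV Lorenz-like family". Such a family satisfies our hypotheses, with $Y=I$ and $\delta_0$ small:

- (H1) and the first part of (H2) are included in the definition of a BV Lorenz-like map, applied to $F_0$.
- The rest of (H2) is their (UBV1), because their space $BV_{1,1}$ is $BV$ with an equivalent norm.
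- (H3) and (H4) follow directly from their (UBV2) and (UBV3).

For such a family, Theorem A applies to every $F_\delta$, so $\mu_\delta$ exists and is unique.

### Previous work

For interval maps, the modulus $\delta\log(1/\delta)$ is due to Keller [K1]; see also [KL]. Qualitative stability of geometric Lorenz attractors is due to Alves and Soufi [AS]. Regularity of the disintegration of the physical measure was studied in [GP, BM].

To my knowledge, [GL] is the only previous proof of (2) in this generality. It defines a variation for paths of measures, proves a Lasota–Yorke inequality for it branch by branch, and makes that inequality uniform in $\delta$ (their Appendix 1). It then compares the two-dimensional operators branch by branch and applies a stability lemma to them.

Related schemes appear in [G2] for bases with onto branches, and in [LL] for subshifts of finite type. Kloeckner [Kl] gives a simple construction of the invariant lift, and proves convergence in the ordinary Wasserstein metric for Lipschitz systems. Alves and Bahsoun [AB] construct the lift by contraction and prove linear response under differentiability hypotheses. These results do not contain (2).

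### What is new

The main simplification is Lemma 3, which turns scalar estimates on the functions $1_{[0,s]}$ into estimates for measures on $I\times Y$. It removes both branch-by-branch arguments. No distortion estimate is needed.

The second simplification is identity (10), which requires regularity of the *unperturbed* measure only. It removes the uniform regularity theory for the family. Stability also no longer passes through convergence to equilibrium for $F_*$.

The statements improve as a result.

- The four uniformity conditions (UBV4) of [GL] are not needed. For $\delta>0$, the fibre maps need only be Borel.
- The comparison (3) appears to be new.
- Theorem A allows every rate $\xi>\max(\alpha,r)$. The rate obtained in [GL] is at least $\max(\alpha,r)^{1/4}$.

No result of [GL] is used below. We take for granted only standard measure theory and the facts about $BV$ listed above.

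## 2. Factoring the transfer operator

Let $\Gamma$ be the push-forward by $(x,y)\mapsto(x,G_xy)$. Let $P$ also denote the push-forward by $(x,y)\mapsto(Tx,y)$. Both preserve $\mathcal L$, and
$$F_*=P\Gamma,\qquad(\Gamma\mu)^x=(G_x)_*\mu^x,\qquad(P\mu)^x=\sum_{Tz=x}\frac{\mu^z}{|\det DT(z)|}.$$
The last formula is the change of variables on each branch. Write $f\otimes\nu$ for the measure with fibres $f(x)\nu$. Then
$$P(f\otimes\nu)=(Pf)\otimes\nu,\qquad\phi_{F_*\mu}=P\phi_\mu,\qquad w_{P\mu}\le Pw_\mu. \tag{4}$$
In particular, $\|P\mu\|_1\le\|\mu\|_1$.

Part (a) of the next lemma sharpens [GL, Lemma 5.4] and uses the same idea.

**Lemma 1.** *Let $g,g':Y\to Y$ be Borel maps and $\nu$ a finite signed measure on $Y$.*

*(a) If $g$ is $a$-Lipschitz, with $0<a\le1$, then $\|g_*\nu\|_W\le a\|\nu\|_W+(1-a)|\nu(Y)|$.*

*(b) If $\nu\ge0$, then $\|g_*\nu-g'_*\nu\|_W\le\int d(gy,g'y)\,d\nu(y)$.*

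*Proof.* Let $|u|\le1$ and $\operatorname{Lip}u\le1$. In (a), the range of $u\circ g$ lies in $[-1,1]$ and has diameter at most $a$. It therefore lies in some interval $[c-a,c+a]\subset[-1,1]$. Thus $u\circ g=c+av$, where $|c|\le1-a$, $|v|\le1$ and $\operatorname{Lip}v\le1$. Integrate against $\nu$.

For (b), integrate $u(gy)-u(g'y)\le d(gy,g'y)$. ∎

When every $G_x$ is $\alpha$-Lipschitz, part (a) gives
$$w_{\Gamma\mu}\le\alpha w_\mu+(1-\alpha)|\phi_\mu|. \tag{5}$$
Hence $F_*$ does not increase $\|\cdot\|_1$, and it contracts this norm by the factor $\alpha$ when $\phi_\mu=0$.

## 3. Proof of Theorem A

The first step concerns the base only. It is classical (see [IM, G1]), and we include it for completeness.

**Lemma 2.** *Conditions (S1)–(S3) imply (1).*

*Proof.* Iterating (S2) gives $|P^nf|_s\le b\theta^n|f|_s+b|f|_1$ for some $b$ and $\theta\in(0,1)$. Let $U$ be the unit ball of the invariant subspace $S_0=\{f\in S:\int f\,dm=0\}$. The $L^1$-contractions $P^n$ tend to zero pointwise on $U$, which is totally bounded in $L^1$. Hence $e_n=\sup_{f\in U}|P^nf|_1\to0$. For $f\in U$,
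$$|P^{2n}f|_s\le b\theta^n|P^nf|_s+b|P^nf|_1\le2b^2\theta^n+be_n .$$
So some power of $P$ has norm less than $1$ on $S_0$, which gives (1). ∎

**The invariant measure.** We use the contraction argument found in [GL, Kl, AB]. Fix a probability $\nu$ on $Y$, and let $\lambda_n=F_*^n(h\otimes\nu)$. These probabilities all have marginal density $h$, so $\|\lambda_{n+1}-\lambda_n\|_1\le2\alpha^n$. Hence $\sum_n\|\lambda_{n+1}^x-\lambda_n^x\|_W<\infty$ for almost every $x$.

The positive measures of mass $h(x)$ on $Y$ form a weakly compact set, on which $\|\cdot\|_W$ metrises weak convergence. So $\lambda_n^x$ converges to such a measure $\mu_F^x$, which is measurable in $x$ as a pointwise limit. By dominated convergence,
$$\|\lambda_n-\mu_F\|_1\to0. \tag{6}$$
Therefore $\mu_F$ is an invariant probability. Since $w_{\mu_F}=\phi_{\mu_F}=h$, it lies in $S^1$, and also in $S^\infty$ if $S\subset L^\infty$.

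**The gap.** By (4), (5) and induction,
$$w_{F_*^n\mu}\le\alpha^nP^nw_\mu+\sum_{j=0}^{n-1}\alpha^{n-1-j}P^{n-j}|P^j\phi_\mu|. \tag{7}$$
Choose $c$ such that $|\cdot|_p\le c|\cdot|_s$ and every $P^n$ has norm at most $c$ on $L^p$. For $p=1$, take $c=1$. For $p=\infty$, such a $c$ exists under the extra hypotheses, because the norm of $P^n$ on $L^\infty$ is $|P^n1|_\infty$, and $P^n1=h+P^n(1-h)$ is bounded in $S$.

If $\mu\in S^p$ has total mass zero, then (1) and (7) give
$$\|F_*^n\mu\|_{S^p}\le\big(Dr^n+c\alpha^n+c^2Dn\max(\alpha,r)^{n-1}\big)\|\mu\|_{S^p}.$$
Applying this to the difference of two invariant probabilities proves uniqueness.

Finally, $\Pi$ is bounded on $S^p$, because $|\mu(X\times Y)|\le|\phi_\mu|_s$. It satisfies $F_*\Pi=\Pi F_*=\Pi^2=\Pi$. Thus $\Pi N=N\Pi=0$ and $N^n\mu=F_*^n(\mu-\Pi\mu)$. Since $\mu-\Pi\mu$ has mass zero, the last estimate proves Theorem A. ∎

## 4. Proof of Theorem B

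By (H1) and (H2), Theorem A applies to $F$ with $S=BV$. So $\mu_0=\mu_F$ and $h_0=h$, and (1) and (6) hold.

For $\mu\in\mathcal L$, set $\mu^x=0$ when $x\notin I$, and define
$$V(\mu)=\sup_{t\ne0}\frac1{|t|}\int_{\mathbb R}\|\mu^{x+t}-\mu^x\|_W\,dx\in[0,\infty].$$
For fixed $t$, the integral is a seminorm bounded by $2\|\mu\|_1$. Hence $V$ is subadditive and lower semicontinuous for $\|\cdot\|_1$. Also,
$$V(f\otimes\nu)=V(f)\|\nu\|_W,\qquad\|f\otimes\nu\|_1=|f|_1\|\nu\|_W .$$

### Step 1. It suffices to test on intervals

The next lemma is a form of the classical principle that bounded operators on $L^1$ extend to vector-valued functions. Here the principle is applied to derivatives.

**Lemma 3.** *Let $Q=P^k$ or $Q=P_\delta-P$. If $V(\mu)<\infty$, then*
$$\|Q\mu\|_1\le V(\mu)\sup_{s\in I}|Q1_{[0,s]}|_1,\qquad V(Q\mu)\le V(\mu)\sup_{s\in I}V(Q1_{[0,s]}).$$

*Proof.* Fix $n$. Let $I_j=(\frac{j-1}n,\frac jn]$ and $\nu_j=n\int_{I_j}\mu^x\,dx$, so that $\nu_{n+1}=0$. Consider the staircase
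$$\bar\mu_n=\sum_{j=1}^n1_{I_j}\otimes\nu_j=\sum_{j=1}^n1_{[0,j/n]}\otimes(\nu_j-\nu_{j+1}).$$
By the triangle inequality,
$$\sum_{j=1}^n\|\nu_j-\nu_{j+1}\|_W\le n\int_I\|\mu^x-\mu^{x+1/n}\|_W\,dx\le V(\mu)$$
and
$$\|\mu-\bar\mu_n\|_1\le n\int_{-1/n}^{1/n}\int_I\|\mu^x-\mu^{x+t}\|_W\,dx\,dt\le\frac{V(\mu)}n .$$
By (4), $Q\bar\mu_n=\sum_j(Q1_{[0,j/n]})\otimes(\nu_j-\nu_{j+1})$. The first estimate therefore gives both claimed bounds with $Q\bar\mu_n$ in place of $Q\mu$. The second gives $\|Q\bar\mu_n-Q\mu\|_1\to0$. Let $n\to\infty$ and use lower semicontinuity. ∎

Since $V(1_{[0,s]})\le2$, hypothesis (H2) gives $V(P^k1_{[0,s]})\le3B$. The other scalar estimate we need is Keller's inequality [K1], which is immediate for intervals.

**Lemma 4.** *For $J=[0,s]\subset I$ we have $|(P_\delta-P)1_J|_1\le6\delta$.*

*Proof.* Take $\varepsilon\in(\delta,1)$, and $A,\sigma$ as in (H3). Let $g$ be the density of $\sigma_*(1_{J\cap A}\,m)$. Then
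$$P1_{J\cap A}=P_\delta g,\qquad0\le g\le(1+\varepsilon)1_{[0,s+\varepsilon]},\qquad\int_I g\ge s-\varepsilon .$$
Hence $\int_I(g-1_J)^+\le2\varepsilon$, and
$$|g-1_J|_1=2\int_I(g-1_J)^++s-\int_I g\le5\varepsilon .$$
So $(P_\delta-P)1_J=P_\delta(1_J-g)-P1_{J\setminus A}$ has $L^1$ norm at most $6\varepsilon$. Let $\varepsilon\downarrow\delta$. ∎

Lemma 3 now gives, whenever $V(\mu)<\infty$,
$$V(P^k\mu)\le3B\,V(\mu),\qquad\|(P_\delta-P)\mu\|_1\le6\delta\,V(\mu). \tag{8}$$

### Step 2. The unperturbed measure is regular

**Lemma 5.** *The number $R=V(\Gamma\mu_0)$ is finite.*

*Proof.* Put $G_x^k=G_{T^{k-1}x}\circ\dots\circ G_x$ and $(\Gamma_k\mu)^x=(G_x^k)_*\mu^x$. Then $F_*^k=P^k\Gamma_k$, and $G_x^k$ is $\alpha^k$-Lipschitz.

Let $\psi(x)=Hx+\#(Z\cap[0,x])$ and $\psi_j=\psi\circ T^j$. Each $\psi_j$ is bounded and piecewise monotone, so $V(\psi_j)<\infty$. By (H1) and $\operatorname{diam}Y\le1$, we have $d(G_xy,G_{x'}y)\le|\psi(x)-\psi(x')|$ for $x,x'\notin Z$. The fibre maps do not expand distances, so by induction
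$$d(G_x^ky,G_{x'}^ky)\le\sum_{j<k}|\psi_j(x)-\psi_j(x')|$$
for all $y$ and all $x,x'$ outside the null set $\bigcup_jT^{-j}Z$.

Let $\mu\ge0$ have marginal density $h$. Write
$$(\Gamma_k\mu)^{x'}-(\Gamma_k\mu)^x=(G_{x'}^k)_*(\mu^{x'}-\mu^x)+\big((G_{x'}^k)_*-(G_x^k)_*\big)\mu^x .$$
By the two parts of Lemma 1, the $W$-norm of the left side is at most
$$\alpha^k\|\mu^{x'}-\mu^x\|_W+|h(x')-h(x)|+|h|_\infty\sum_{j<k}|\psi_j(x')-\psi_j(x)| .$$
This bound also holds if $x$ or $x'$ lies outside $I$, because the norm then equals $|h(x')-h(x)|$. Put $x'=x+t$ and integrate to get
$$V(\Gamma_k\mu)\le\alpha^kV(\mu)+C_k,\qquad C_k=V(h)+|h|_\infty\sum_{j<k}V(\psi_j)<\infty. \tag{9}$$

Fix $k$ with $3B\alpha^k\le\frac12$. The measures $\lambda_n$ of Section 3 are positive with marginal density $h$, and $V(\lambda_0)=V(h)<\infty$. By (8) and (9),
$$V(\lambda_{k(n+1)})\le\tfrac12V(\lambda_{kn})+3BC_k .$$
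Lower semicontinuity and (6) give $V(\mu_0)\le6BC_k$. Now apply (9) to $\mu_0$, with $k=1$. ∎

### Step 3. Reduction to the base

Since $P_\delta h_\delta=h_\delta\in BV$, letting $n\to\infty$ in (H2) gives $|h_\delta|_\infty\le V(h_\delta)\le B$.

Put $\Delta=\mu_\delta-\mu_0$ and $f=\phi_\Delta=h_\delta-h_0$. Let $\Gamma_\delta$ be the fibre operator of $F_\delta$. The equations $\mu_\delta=P_\delta\Gamma_\delta\mu_\delta$ and $\mu_0=P\Gamma\mu_0$ give
$$\Delta=P_\delta\Gamma\Delta+P_\delta(\Gamma_\delta-\Gamma)\mu_\delta+(P_\delta-P)\Gamma\mu_0. \tag{10}$$
We bound the three terms in $\|\cdot\|_1$, recalling that $P_\delta$ does not increase this norm.

- By (5), the first is at most $\alpha\|\Delta\|_1+(1-\alpha)|f|_1$.
- By Lemma 1(b) and (H4), the second is at most $\int d(G_{\delta,x}y,G_xy)\,d\mu_\delta\le\delta+\delta|h_\delta|_\infty\le(1+B)\delta$.
- By (8) and Lemma 5, the third is at most $6R\delta$.

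Rearranging gives
$$\|\Delta\|_1\le|f|_1+\frac{1+B+6R}{1-\alpha}\,\delta .$$
Also $|f|_1\le\|\Delta\|_1$, because $|\phi_\Delta|\le w_\Delta$. This proves (3).

### Step 4. The base

What remains is the classical scalar argument [K1, KL]. We have $f-Pf=(P_\delta-P)h_\delta$. Applying (8) to $h_\delta\otimes\nu$, with $\nu$ a probability, gives $|f-Pf|_1\le6B\delta$. Since $\int f\,dm=0$ and $V(f)\le2B$, estimate (1) yields
$$|f|_1\le\sum_{j<n}|P^j(f-Pf)|_1+|P^nf|_1\le6Bn\delta+2BDr^n .$$
Take $n=\lceil\log\delta/\log r\rceil$. Then $r^n\le\delta$, so $|f|_1=O(\delta\log(1/\delta))$. Together with (3), this proves (2). ∎
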